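\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Pp}{\mathcal P}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\cpp}{{p'(\cdot)}}
\newcommand{\qq}{{q(\cdot)}}
\newcommand{\rr}{{r(\cdot)}}
\newcommand{\crr}{{r'(\cdot)}}
\newcommand{\Lp}{L^{p(\cdot)}}
\newcommand{\av}[1]{\langle #1\rangle_B}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Extrapolation by a change of density]
{Extrapolation in the weighted variable Lebesgue spaces by a change of density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
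We give a short proof of the extrapolation theorem of Cruz-Uribe and
Wang for the spaces $\Lp(w)$. The hypothesis is applied with the
multiplier $w\,h^{1/p_0-1/\pp}$, where $h$ is an integrable function
obtained from a single increasing recursion, of the kind introduced by
Gon\c{c}alves, Oikari and Roberts. The proof needs neither the duality
theorem nor H\"older's inequality for variable exponents. The same
multiplier yields the off-diagonal, limited range, $A_1$ and $A_\infty$
theorems.
\end{abstract}

\maketitle

\section{Introduction}

Given a measurable exponent $\pp:\R^n\to(0,\infty]$, the variable
Lebesgue space $\Lp$ consists of the functions for which
\begin{equation}\label{eqn:norm}
 \|f\|_\pp=\inf\bigg\{\lambda>0:\int_{\R^n}
 \bigg(\frac{|f(x)|}{\lambda}\bigg)^{p(x)}dx\le1\bigg\}
\end{equation}
is finite. As in~\cite{DHHR}, we read $t^\infty$ as $0$ for
$0\le t\le1$ and as $\infty$ for $t>1$; we also set $t^0=1$. (The
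convention of~\cite{CF,CW} on the set where $p(x)=\infty$ changes the
norm by at most a factor of $2$.) A weight is a measurable function $w$
with $0<w<\infty$ almost everywhere, and $\Lp(w)$ is the space with norm
$\|fw\|_\pp$.

Write $\av f$ for the mean of $f$ over a ball $B$, and let
$Mf(x)=\sup_{B\ni x}\av{|f|}$ be the Hardy--Littlewood maximal operator.
The Muckenhoupt classes $A_p$, $1<p<\infty$, and $A_1$ are defined by the
finiteness of
\[ [w]_{A_p}=\sup_B\av w\av{w^{1-p'}}^{p-1},\qquad
   [w]_{A_1}=\sup_B\frac{\av w}{\essinf_B w}, \]
and $A_\infty$ is their union. Rubio de Francia~\cite{RdF} showed that an
$L^{p_0}$ inequality valid for all $A_{p_0}$ weights implies the
corresponding inequality for every $1<p<\infty$. This principle was
carried over to $\Lp$ in~\cite{CFMP}. Cruz-Uribe and Wang~\cite{CW} then
proved that it holds in $\Lp(w)$ whenever $M$ is bounded on $\Lp(w)$ and
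on $L^\cpp(w^{-1})$, and they obtained four variants of this theorem.

The simplest earlier proof that we know is the argument of Cruz-Uribe,
Martell and P\'erez~\cite{CMP}, which works in any Banach function space
$X$; see~\cite[Theorem~10.1]{CU} and~\cite{CMM}. One iteration algorithm
produces an $A_1$ majorant $u\in X$ of the given functions. The duality
theorem supplies a norming function in the associate space $X'$, and a
second algorithm gives it an $A_1$ majorant $v$. H\"older's inequality
for $X$ and $X'$ controls $\int uv$, and the hypothesis is applied to
$vu^{1-p_0}$. The off-diagonal and limited range theorems require more:
a system of auxiliary parameters in~\cite{CW}, and rescaled spaces
together with Lozanovskii's theorem in the more general work of
Nieraeth~\cite{N}.

In this paper we construct the product $h=uv$ directly, in $L^1$, and
read off both factors from it. One recursion takes the place of the two
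algorithms. There is no norming function to find or to majorize, and the
bound on $\int uv$ is part of the construction. So we do not need the
duality theorem, H\"older's inequality in $\Lp$, or even the triangle
inequality. Beyond the definitions, the proof uses only the convergence
theorems for the integral and the classical H\"older inequality.
Furthermore, one function $h$ can dominate the modulars of two different
spaces, and for this reason the off-diagonal and limited range theorems
need no further construction. The price is that the argument depends on
the form of~\eqref{eqn:norm} and does not apply to arbitrary Banach
function spaces.

The recursion is not ours. Gon\c{c}alves, Oikari and Roberts~\cite{GOR},
adapting the factorization argument of Coifman, Jones and Rubio de
Francia~\cite{CJR}, use a simultaneous iteration to find $h\in L^1$ such
that $w^{-1}h^{1/\pp}$ and $wh^{1/\cpp}$ are in $A_1$. They call $h$ a
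compatible density and use it to characterize the boundedness of $M$ on
$\Lp(w)$. Our contribution is the observation that, if the iteration is
started from the modulars of the two functions being compared, then each
extrapolation theorem reduces to a comparison of $L^t$ norms for the
finite measure $h\,dx$. We have not found this in the literature. The
weight $vu^{1-p_0}$, and the device of majorizing both functions to make
an integral finite, come from the classical proof~\cite{CMP}.

Section~\ref{section:main} contains the statements.
Section~\ref{section:approach} sets out the tools, with proofs, and in
Section~\ref{section:proofs} we prove the theorems. The main result,
Theorem~\ref{thm:diag}, depends only on Section~\ref{section:approach}
and the first subsection of Section~\ref{section:proofs}.

\section{Main Theorems}\label{section:main}

Let $p_-$ and $p_+$ be the essential infimum and supremum of $\pp$. We
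write $\pp\in\Pp_0$ if $p_->0$ and $\pp\in\Pp$ if $p_-\ge1$; in the
latter case $1/p(x)+1/p'(x)=1$. Following~\cite{CW}, we call $(\pp,w)$ an
$M$-pair if $\pp\in\Pp$ and $M$ is bounded on both $\Lp(w)$ and
$L^\cpp(w^{-1})$. (When $1<p_-\le p_+<\infty$, Lerner~\cite{L} has shown
that either bound implies the other. We do not use this.)

Throughout, $\F$ is a family of pairs $(f,g)$ of non-negative measurable
functions. An inequality for $(f,g)\in\F$ is asserted for those pairs
that make its left-hand side finite. As usual, the constant $N$ in a
hypothesis is a non-decreasing function of the characteristics of the
weight; for $A_\infty$, it is bounded by such a function of
$[w_0]_{A_t}$ for each $t$. Remark~\ref{remark:constant} shows that even
this uniformity is unnecessary.

The five theorems below are those of~\cite{CW}, with some redundant
hypotheses left out. The first is the main one.

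\begin{theorem}\label{thm:diag}
Let $1\le p_0<\infty$, and suppose that for all $w_0\in A_{p_0}$,
\begin{equation}\label{eqn:hyp}
 \bigg(\int f^{p_0}w_0\,dx\bigg)^{1/p_0}\le
 N\bigg(\int g^{p_0}w_0\,dx\bigg)^{1/p_0},\qquad(f,g)\in\F.
\end{equation}
If $(\pp,w)$ is an $M$-pair, then
\begin{equation}\label{eqn:concl}
 \|fw\|_\pp\le C\|gw\|_\pp,\qquad(f,g)\in\F.
\end{equation}
When $p_0=1$ it is enough that $\pp\in\Pp$ and $M$ be bounded on
$L^\cpp(w^{-1})$.
\end{theorem}

For the off-diagonal theorem, let
$[W]_{A_{p,q}}=\sup_B\av{W^q}^{1/q}\av{W^{-p'}}^{1/p'}$, where the last
factor means $\esssup_BW^{-1}$ if $p=1$.

\begin{theorem}\label{thm:off}
Let $1\le p_0\le q_0<\infty$, and suppose that
$\|fW\|_{q_0}\le N\|gW\|_{p_0}$ for all $W\in A_{p_0,q_0}$ and
$(f,g)\in\F$. Let $\pp,\qq\in\Pp$ and $\sigma\geq1$ satisfy
\[ \frac1{p(x)}-\frac1{q(x)}=\frac1{p_0}-\frac1{q_0}=\frac1{\sigma'}. \]
If $(\qq/\sigma,w^\sigma)$ is an $M$-pair, then
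$\|fw\|_\qq\le C\|gw\|_\pp$ for $(f,g)\in\F$. When $p_0=1$ it is enough
that $M$ be bounded on $L^{(\qq/q_0)'}(w^{-q_0})$.
\end{theorem}

The limited range theorem needs three more definitions. The classes
$RH_m$ and $A_\pp$ are given by the finiteness of
\[ [w]_{RH_m}=\sup_B\frac{\av{w^m}^{1/m}}{\av w},\qquad
 [w]_{A_\pp}=\sup_B|B|^{-1}\|w\chi_B\|_\pp\|w^{-1}\chi_B\|_\cpp. \]
We write $\pp\in LH$ if $|p(x)-p(y)|\le C/\log(1/|x-y|)$ for
$|x-y|<1/2$, and $|p(x)-p_\infty|\le C/\log(e+|x|)$ for some constant
$p_\infty$.

\begin{theorem}\label{thm:limited}
Let $1<\alpha<p_0<\beta<\infty$, and suppose that \eqref{eqn:hyp} holds
for all $w_0\in A_{p_0/\alpha}\cap RH_{(\beta/p_0)'}$. If $\pp\in LH$ and
$\alpha<p_-\le p_+<\beta$, then \eqref{eqn:concl} holds for $w=1$.
Moreover, let $\alpha<p_*<\beta$, $\sigma_*=p_*\alpha/(p_*-\alpha)$ and
\begin{equation}\label{eqn:c}
 \max\Big(0,1-\frac{p_-}{p_*}\Big)<c<
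 \min\Big(1-\frac{p_+}{\beta},\frac{p_-}{\sigma_*}\Big);
\end{equation}
for example, $p_*=p_-$ and $c>0$ small. Then \eqref{eqn:concl} holds
whenever $w^{\sigma_*}\in A_{\pp/(c\sigma_*)}$.
\end{theorem}

The last two results allow exponents smaller than $1$.

\begin{theorem}\label{thm:A1}
Let $p_0>0$, and suppose that \eqref{eqn:hyp} holds for all $w_0\in A_1$.
If $p_-\ge p_0$ and $M$ is bounded on $L^{(\pp/p_0)'}(w^{-p_0})$, then
\eqref{eqn:concl} holds.
\end{theorem}

\begin{theorem}\label{thm:Ainfty}
Let $p_0>0$, and suppose that \eqref{eqn:hyp} holds for all
$w_0\in A_\infty$. If $M$ is bounded on $L^{(\pp/s)'}(w^{-s})$ for some
$0<s\le p_-$, then \eqref{eqn:concl} holds.
\end{theorem}

\section{The Approach to Extrapolation}\label{section:approach}

We use three tools. The first is the definition of the norm. For
$\pp\in\Pp_0$, $F\ge0$ and $0\le h<\infty$,
\begin{equation}\label{eqn:ball}
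 \|F\|_\pp\le1\iff\int F^\pp\,dx\le1,\qquad\quad
 F^\pp\le h\iff F\le h^{1/\pp}.
\end{equation}
The first equivalence is monotone convergence, and the second holds
pointwise, also where $p(x)=\infty$. If $\|F\|_\pp<1$, the integral is
less than $1$, since $p_->0$. If $\|F\|_\pp=1$ and $p_+<\infty$, it equals
$1$, since $\int(F/\lambda)^\pp\,dx$ is then continuous in $\lambda$.

The second is the classical reverse factorization: if
$[u]_{A_1},[v]_{A_1}\le L$ and $1<r<\infty$, then
\begin{equation}\label{eqn:factor}
 [vu^{1-r}]_{A_r}=\sup_B\av{vu^{1-r}}\av{uv^{1-r'}}^{r-1}
 \le\sup_B\frac{\av v}{\essinf_Bv}
 \bigg(\frac{\av u}{\essinf_Bu}\bigg)^{r-1}\le L^r.
\end{equation}
For $r=1$ the bound $[vu^{1-r}]_{A_r}\le L^r$ needs no assumption on $u$.

The third is the construction of~\cite{GOR}, which we state with a
prescribed minorant and for all exponents in $\Pp$.

\begin{prop}\label{prop:density}
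Let $\pp\in\Pp$, and suppose that $M$ has norm at most $K$ on $\Lp(w)$
and on $L^\cpp(w^{-1})$. Given $h_0\ge0$ with $\int h_0\,dx<2$, there is a
positive function $h\ge h_0$ with $\int h\,dx\le4$ such that
\[ u=w^{-1}h^{1/\pp}\quad\text{and}\quad v=wh^{1/\cpp} \]
satisfy $[u]_{A_1},[v]_{A_1}\le4K$. If only the bound on
$L^\cpp(w^{-1})$ is assumed, the same holds without the estimate for $u$.
\end{prop}

\begin{proof}
Enlarge $h_0$ so that it is positive and $\int h_0\,dx\le2$. With
$u_k=w^{-1}h_k^{1/\pp}$ and $v_k=wh_k^{1/\cpp}$, define
\begin{equation}\label{eqn:recursion}
 h_{k+1}=h_0+\bigg(\frac{w\,Mu_k}{4K}\bigg)^{\pp}
 +\bigg(\frac{w^{-1}Mv_k}{4K}\bigg)^{\cpp}.
\end{equation}
If $\int h_k\,dx\le4$, then $\|u_kw\|_\pp\le4$ and
$\|v_kw^{-1}\|_\cpp\le4$ by~\eqref{eqn:ball}. Hence each of the last two
terms has integral at most $1$, and $\int h_{k+1}\,dx\le4$. The
right-hand side of~\eqref{eqn:recursion} is monotone in $h_k$, and
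$h_1\ge h_0$. So $h_k$ increases to a function $h$ with
$\int h\,dx\le4$.

Each term in~\eqref{eqn:recursion} is at most $h$, so $Mu_k\le4Ku$ almost
everywhere. Thus $\av{u_k}\le4K\essinf_Bu$ for every ball $B$, and letting
$k\to\infty$ gives $[u]_{A_1}\le4K$. The same argument applies to $v$.
For the last assertion, omit the middle term of~\eqref{eqn:recursion}.
\end{proof}

Note that $uv=h$. The weight $vu^{1-p_0}$ is therefore $hu^{-p_0}$, and
\eqref{eqn:hyp} compares $f/u$ with $g/u$ in $L^{p_0}(h\,dx)$. We choose
$h_0$ so that the norm of $f$ is controlled by the $L^1(h\,dx)$ norm of
$f/u$, and the norm of $g$ controls the $L^\infty$ norm of $g/u$. Since
the measure is finite, the $L^{p_0}$ norm lies between these two.

\section{Proof of Theorems}\label{section:proofs}

\subsection*{Proof of Theorem~\ref{thm:diag}}
Assume that $p_+<\infty$; Remark~\ref{remark:unbounded} removes this
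assumption. Fix $(f,g)\in\F$. We may suppose that $a=\|fw\|_\pp$ is
positive and finite and that $\|gw\|_\pp$ is finite. Let $b>\|gw\|_\pp$,
and apply Proposition~\ref{prop:density} to
\[ h_0=(fw/a)^\pp+(gw/b)^\pp. \]
Then $f\le au$ and $g\le bu$. By~\eqref{eqn:factor}, the weight
$w_0=vu^{1-p_0}=hu^{-p_0}$ satisfies $[w_0]_{A_{p_0}}\le(4K)^{p_0}$. Also
$\int f^{p_0}w_0\,dx\le4a^{p_0}<\infty$, so \eqref{eqn:hyp} applies, with
$N=N((4K)^{p_0})$. Since $f/(au)\le1$ and $p(x)\ge1$,
\[ 1=\int\Big(\frac{fw}a\Big)^{\pp}dx
   =\int\Big(\frac f{au}\Big)^{\pp}h\,dx\le\frac1a\int\frac fu\,h\,dx. \]
Hence, by H\"older's inequality and~\eqref{eqn:hyp},
\begin{equation}\label{eqn:chain}
 a\le4^{1/p_0'}\bigg(\int\Big(\frac fu\Big)^{p_0}h\,dx\bigg)^{1/p_0}
 \le4^{1/p_0'}N\bigg(\int\Big(\frac gu\Big)^{p_0}h\,dx\bigg)^{1/p_0}
 \le4Nb.
\end{equation}
Let $b$ decrease to $\|gw\|_\pp$. If $p_0=1$, then $w_0=v$ and only the
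bound on $L^\cpp(w^{-1})$ is used. \qed

\begin{remark}\label{remark:unbounded}
As recalled in~\cite[Section~2]{CW}, the boundedness of $M$ on
$L^\cpp(w^{-1})$ forces $(p')_->1$, that is, $p_+<\infty$. We need not
rely on this. For any $\pp\in\Pp_0$ we have
$\int(fw/a)^\pp\,dx\le1<\int(2fw/a)^\pp\,dx$. By continuity, there is
$\lambda\ge0$ such that
\[ \phi=\max\big\{(fw/a)^\pp,\ \min\{(2fw/a)^\pp,\lambda e^{-|x|}\}\big\} \]
has integral $1$. Then
\begin{equation}\label{eqn:phi}
 \tfrac12a\,\phi^{1/\pp}\le fw\le a\,\phi^{1/\pp},
\end{equation}
the first inequality holding where $\phi>0$. Use $\phi$ as the first term
of $h_0$. We still have $f\le au$, and
$(f/u)h=fwh^{1/\cpp}\ge a\phi/2$. So \eqref{eqn:chain} holds with $a/2$
on the left.
\end{remark}

\subsection*{Proof of Theorems~\ref{thm:off} and~\ref{thm:A1}}
The same argument proves the following proposition, from which we will
deduce all the remaining theorems. It is essentially the variable
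exponent case of~\cite[Theorem~A]{N}.

\begin{prop}\label{prop:general}
Let $0<p_0,q_0,\sigma<\infty$ and $1\le r_0<\infty$, and let
$\pp,\qq\in\Pp_0$ and $\rr\in\Pp$ satisfy
\begin{equation}\label{eqn:relation}
 \frac1{p_0}-\frac1{p(x)}=\frac1{q_0}-\frac1{q(x)}
 =\frac1\sigma\Big(\frac1{r_0}-\frac1{r(x)}\Big).
\end{equation}
Suppose that $\|fW\|_{q_0}\le N\|gW\|_{p_0}$ for $(f,g)\in\F$ whenever
$W^{\sigma r_0}\in A_{r_0}$. If $(\rr,w^\sigma)$ is an $M$-pair, then
$\|fw\|_\qq\le C\|gw\|_\pp$ for $(f,g)\in\F$. When $r_0=1$ it is enough
that $M$ be bounded on $L^\crr(w^{-\sigma})$. The constant $C$ depends on
$w$ only through a bound $K$ for the norms of $M$.
\end{prop}

\begin{proof}
Let $0<a=\|fw\|_\qq<\infty$ and $\|gw\|_\pp<b<\infty$. Take $\phi$ as in
Remark~\ref{remark:unbounded}, for the exponent $\qq$. Apply
Proposition~\ref{prop:density} to the pair $(\rr,w^\sigma)$ and to
$h_0=\phi+(gw/b)^\pp$, so that $u=w^{-\sigma}h^{1/\rr}$ and
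$v=w^\sigma h^{1/\crr}$. Put
\[ W=w\,h^{1/p_0-1/\pp}=w\,h^{1/q_0-1/\qq}. \]
By~\eqref{eqn:relation}, $W^{\sigma r_0}=hu^{-r_0}=vu^{1-r_0}$, whose
$A_{r_0}$ characteristic is at most $(4K)^{r_0}$.

The functions $F=fwh^{-1/\qq}$ and $G=gwh^{-1/\pp}$ satisfy
\[ F\le a,\qquad G\le b,\qquad (fW)^{q_0}=F^{q_0}h,\qquad
 (gW)^{p_0}=G^{p_0}h. \]
In particular $\|fW\|_{q_0}<\infty$. Let $t=\min(q_0,q_-)$.
By~\eqref{eqn:phi}, $F^th=(fw)^th^{1-t/\qq}\ge(a/2)^t\phi$. Therefore,
\begin{equation}\label{eqn:chain2}
 \frac a2\le\|F\|_{L^t(h\,dx)}\le4^{1/t}\|F\|_{L^{q_0}(h\,dx)}
 \le4^{1/t}N\|G\|_{L^{p_0}(h\,dx)}\le4^{1/t+1/p_0}Nb,
\end{equation}
and we let $b$ decrease to $\|gw\|_\pp$.
\end{proof}

For Theorem~\ref{thm:off}, take $\rr=\qq/\sigma$ and
$r_0=q_0/\sigma=1+q_0/p_0'$. Directly from the definitions,
$[W^{q_0}]_{A_{r_0}}=[W]_{A_{p_0,q_0}}^{q_0}$. If $p_0=1$, then $r_0=1$
and $\sigma=q_0$.

For Theorem~\ref{thm:A1}, take $\qq=\pp$, $q_0=\sigma=p_0$, $r_0=1$ and
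$\rr=\pp/p_0$. \qed

\begin{remark}\label{remark:constant}
Proposition~\ref{prop:general}, apart from its last sentence, remains
true if $N$ depends on $W$ in an arbitrary way. Hence so do the theorems,
all of which follow from it. Indeed, suppose that the conclusion fails.
Choose pairs $(f_j,g_j)$, $j\ge1$, with $a_j$, $b_j$, $\phi_j$ as above
and $a_j>2^{j^2}b_j$. Starting from
$h_0=\sum_j2^{-j}\big(\phi_j+(g_jw/b_j)^\pp\big)$, we get one weight $W$
for all $j$, and
\[ F_j\le2^{j/q_-}a_j,\qquad G_j\le2^{j/p_-}b_j,\qquad
 F_j^th\ge2^{-j}(a_j/2)^t\phi_j. \]
The argument in~\eqref{eqn:chain2} gives
$a_j\le C_W2^{j(1/t+1/p_-)}b_j$, which is false for large $j$.
\end{remark}

\subsection*{Proof of Theorem~\ref{thm:limited}}
It remains only to match the weight classes with those of
Proposition~\ref{prop:general}. For this we quote two results, both also
used in~\cite{CW}.
\begin{enumerate}
\item If $\rr\in LH$ and $1<r_-\le r_+<\infty$, then $1\in A_\rr$, and
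$(\rr,\omega)$ is an $M$-pair for every $\omega\in A_\rr$
\cite{CDH,CFN}.
\item If $1/\rr=1/r_1(\cdot)+1/r_2(\cdot)$ with all three exponents in
$\Pp$, then $\|FG\|_\rr\le C\|F\|_{r_1(\cdot)}\|G\|_{r_2(\cdot)}$
\cite[Corollary~2.28]{CF}.
\end{enumerate}

Take $\qq=\pp$ and $q_0=p_0$, and define $\sigma$, $r_0$ and $\rr$ by
\[ \frac1\sigma=\frac1\alpha-\frac1\beta,\qquad
 \frac1{\sigma r_0}=\frac1{p_0}-\frac1\beta,\qquad
 \frac1{\sigma r(x)}=\frac1{p(x)}-\frac1\beta. \]
Then \eqref{eqn:relation} holds, $\rr\in LH$, and $1<r_-\le r_+<\infty$.
Let $m=(\beta/p_0)'$ and $t=p_0/\alpha$, so that $\sigma r_0=mp_0$ and
$r_0-1=m(t-1)$. For $w_0=W^{p_0}$ we have, as in~\cite{JN},
\[ [W^{\sigma r_0}]_{A_{r_0}}^{1/m}
 =\sup_B\av{w_0^m}^{1/m}\av{w_0^{1-t'}}^{t-1}. \]
By Jensen's inequality, the first factor is at least $\av{w_0}$ and the
second is at least $\av{w_0}^{-1}$. So this supremum bounds both
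$[w_0]_{A_t}$ and $[w_0]_{RH_m}$. Proposition~\ref{prop:general} and (1)
now give \eqref{eqn:concl} whenever $w^\sigma\in A_\rr$, and in
particular for $w=1$.

Finally, let $s(\cdot)=\pp/(c\sigma_*)$ and suppose that
$w^{\sigma_*}\in A_{s(\cdot)}$. Put $1/\tau=1/p_*-1/\beta$, so that
$1/\sigma=1/\sigma_*+1/\tau$, and define $e(\cdot)$ by
\[ \frac1{\tau e(x)}=\frac{1-c}{p(x)}-\frac1\beta,
 \qquad\text{or equivalently,}\qquad
 \frac1{\tau e'(x)}=\frac1{p_*}-\frac{1-c}{p(x)}. \]
By~\eqref{eqn:c}, $s_->1$ and $1<e_-\le e_+<\infty$; also
$e(\cdot)\in LH$. We have
\[ \frac1{\sigma\rr}=\frac1{\sigma_*s(\cdot)}+\frac1{\tau e(\cdot)},\qquad
 \frac1{\sigma\crr}=\frac1{\sigma_*s'(\cdot)}+\frac1{\tau e'(\cdot)}. \]
By (2) and the identity $\|F^\sigma\|_\rr=\|F\|_{\sigma\rr}^\sigma$, these
relations give
\[ [w^\sigma]_{A_\rr}^{1/\sigma}\le
 C\,[w^{\sigma_*}]_{A_{s(\cdot)}}^{1/\sigma_*}\,
 [1]_{A_{e(\cdot)}}^{1/\tau}, \]
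which is finite by (1). \qed

\subsection*{Proof of Theorem~\ref{thm:Ainfty}}
As in~\cite{CW}, we reduce to the $A_1$ case. Fix
$0<\sigma<\min(s,p_0)$ and let $t=s/\sigma$. Muckenhoupt's
theorem~\cite{M} states that if $\omega\in A_t$, then $M$ is bounded on
$L^t(\omega\,dx)$ and on $L^{t'}(\omega^{1-t'}dx)$, with norms controlled
by $[\omega]_{A_t}$. If $\omega\in A_1$, then
$[\omega]_{A_t}\le[\omega]_{A_1}$, so $(t,\omega^{1/t})$ is an $M$-pair
with $K$ controlled by $[\omega]_{A_1}$.

Apply Proposition~\ref{prop:general} with $q_0=p_0$, $r_0=p_0/\sigma$, the
constant exponents $s$, $s$, $t$ in place of $\pp$, $\qq$, $\rr$, and the
weight $\omega^{1/s}$. We obtain
\[ \int f^s\omega\,dx\le C\int g^s\omega\,dx,\qquad(f,g)\in\F, \]
with $C$ controlled by $[\omega]_{A_1}$. Theorem~\ref{thm:A1}, with $s$ in
place of $p_0$, finishes the proof. \qed

\end{document}
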